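\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks

\begin{document}

\title[Strongly singular integrals along curves]{Sharp $L^p$ estimates for strongly singular integrals along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all exponents $1<p<\infty$ for which a strongly singular integral along a curve in $\R^n$, $n\ge2$, is bounded on $L^p$. The range is strictly larger than the one obtained by interpolation from the $L^2$ estimate. Boundedness holds at the critical order for every $p$ except $p=2n$ and its dual exponent, where it fails. The critical estimates come from testing dilated dyadic pieces on boxes whose size depends on the frequency, as in the work of Park and Tomita on pseudo-differential operators.
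\end{abstract}

\maketitle

\section{Introduction}

For $0<\alpha<\beta$ and a smooth curve $\gamma:(0,1]\to\R^n$, the strongly singular integral along $\gamma$ is
\begin{equation}\label{defT}
Tf(x):=\lim_{\epsilon\to0}\int_\epsilon^1 f\big(x-\gamma(t)\big)\,\frac{e^{it^{-\beta}}}{t^{1+\alpha}}\,dt,\qquad f\in\mathscr S(\R^n).
\end{equation}
We assume that there are distinct positive numbers $a_1,\dots,a_n$ such that
\begin{equation}\label{curve}
\frac{d^i}{dt^i}\big(\gamma_j(t)-t^{a_j}\big)=o(t^{a_j-i})\quad\text{as }t\to0,\qquad i\ge0,\ 1\le j\le n.
\end{equation}
One integration by parts shows that the limit in \eqref{defT} exists. As $T$ is a convolution operator, its boundedness on $L^p$ is equivalent to its boundedness on $L^{p'}$. All results are therefore stated for $2\le p<\infty$.

The one-dimensional case goes back to Hirschman \cite{Hi} and Wainger \cite{Wa}, and the critical order was reached by Fefferman and Stein \cite{FS}.

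\begin{known}[\cite{FS,Hi,Wa}]\label{thmA}
Let $n=1$, $\gamma(t)=t$, and $2\le p<\infty$. Then $T$ is bounded on $L^p(\R)$ if and only if $\alpha\le\beta/p$.
\end{known}

Up to convolution with an integrable function, this operator has a symbol in an exotic H\"ormander class with $\rho=1/(1+\beta)$. The estimate at $\alpha=\beta/p$ is thus a case of Fefferman's theorem \cite{Fe2} on pseudo-differential operators. More recently, Park and Tomita \cite{PT} showed that operators with symbols in $S^{-n(1-\rho)/r}_{\rho,\rho}$, $0<\rho<1$, $1<r\le2$, satisfy a pointwise bound of the sharp maximal function by the $L^r$ maximal function.

For $n\ge2$ the kernel of $T$ is carried by a curve, and these theories do not apply. The literature mostly concerns the two-sided operator
\begin{equation}\label{twosided}
\mathcal Tf(x):=\mathrm{p.v.}\int_{-1}^1 f\big(x-\gamma(t)\big)\,\frac{e^{i|t|^{-\beta}}}{t|t|^{\alpha}}\,dt.
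\end{equation}
Zielinski \cite{Zi} proved that, for the parabola, $\mathcal T$ is bounded on $L^2(\R^2)$ exactly when $\alpha\le\beta/3$. Chandarana \cite{Ch} treated other homogeneous plane curves and obtained $L^p$ estimates. Following \cite{SW}, a smooth curve $\gamma:[-1,1]\to\R^n$ with $\gamma(0)=0$ is called well-curved if its derivatives at $0$ span $\R^n$. Laghi and Lyall \cite{LL} proved the following.

\begin{known}[\cite{LL}]\label{thmB}
Let $\gamma$ be well-curved with $\gamma'(0)\ne0$. Then $\mathcal T$ is bounded on $L^2(\R^n)$ if and only if $\alpha\le\frac{\beta}{n+1}$. It is bounded on $L^p(\R^n)$, $2<p<\infty$, if
$$\alpha<\frac{2\beta}{(n+1)p}.$$
\end{known}

The corresponding results for monomial curves with real exponents are due to Chen, Fan, Wang, and Zhu \cite{CFWZ,CFZ}. To our knowledge, the range in Theorem \ref{thmB} has not been improved, and the sharp range has not been determined for any $n\ge2$ and $p\ne2$.

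Our main result gives the sharp range, with every endpoint decided. For $2\le p<\infty$ put
$$\sigma(p):=\min\Big\{\frac1{n+1}\Big(\frac12+\frac1p\Big),\ \frac1p\Big\}.$$
The minimum is the first expression if $p\le2n$ and the second if $p\ge2n$.

\begin{theorem}\label{main}
Let $n\ge2$, $0<\alpha<\beta$, and $2\le p<\infty$, and suppose that $\gamma$ satisfies \eqref{curve}.
\begin{enumerate}
\item If $p\ne2n$, then $T$ is bounded on $L^p(\R^n)$ if and only if $\alpha\le\beta\sigma(p)$.
\item If $p=2n$, then $T$ is bounded on $L^p(\R^n)$ if and only if $\alpha<\beta\sigma(p)=\frac{\beta}{2n}$.
\end{enumerate}
\end{theorem}

\begin{remark}
We have $\sigma(p)>\frac2{(n+1)p}$ for every $p>2$, so the condition in Theorem \ref{thmB} is never sharp. For $p>2n$ the answer is the same as in Theorem \ref{thmA}.
\end{remark}

\begin{corollary}\label{cor}
The conclusions of Theorem \ref{main} hold for $\mathcal T$ if $\gamma$ is well-curved with $\gamma'(0)\neq0$. They also hold if $\gamma(t)=(t,|t|^{a_2},\dots,|t|^{a_n})$, where $1,a_2,\dots,a_n$ are distinct and positive and any of the last $n-1$ entries may be multiplied by $\operatorname{sgn}t$.
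\end{corollary}

Indeed, in the first case a linear change of coordinates gives $\gamma_j(t)=t^{a_j}+O(t^{a_j+1})$ with integers $1=a_1<\dots<a_n$. In both cases, then, each half of \eqref{twosided} is an operator of the form \eqref{defT}, up to a sign and reflections of the coordinates. This gives sufficiency. Necessity holds because our test functions do not see the half $t<0$; see Remark \ref{rem2}. For the parabola, the condition for boundedness reads
$$\alpha\le\frac\beta3\Big(\frac12+\frac1p\Big)\ \ (2\le p<4),\qquad \alpha<\frac\beta4\ \ (p=4),\qquad\alpha\le\frac\beta p\ \ (p>4).$$

Besides classical facts, the proof uses one theorem. It is due to Pramanik and Seeger \cite{PS} for $d=3$ (in combination with \cite{BD}), to Beltran, Guo, Hickman, and Seeger \cite{BGHS} for $d=4$, and to Ko, Lee, and Oh \cite{KLO} in general. Put $I:=[-4,4]$, and for a curve $\Gamma$ in $\R^d$ write $W_\Gamma:=\det(\Gamma',\dots,\Gamma^{(d)})$.

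\begin{known}[\cite{KLO}]\label{thmC}
Let $d\ge3$ and $2(d-1)<p<\infty$. Suppose that $\Gamma\in C^\infty(I;\R^d)$, that $|W_\Gamma|\ge c>0$ on $I$, and that $\chi$ is smooth and supported in $[-1,1]$. Then
$$\Big\Vert\int f\big(\cdot-\Gamma(s)\big)\chi(s)\,ds\Big\Vert_{L^p_{1/p}(\R^d)}\le C\Vert f\Vert_{L^p(\R^d)}.$$
For fixed $c$, the constant is uniform when $\Gamma$ and $\chi$ range over bounded subsets of $C^\infty$.
\end{known}

The uniformity is part of the quantitative form in which the theorem is proved in \cite{KLO}. Applied to the lifted curve $(\gamma(t),t^{-\beta})$, Theorem \ref{thmC} quickly gives boundedness for $\alpha<\beta\sigma(p)$. The difficulty lies at $\alpha=\beta\sigma(p)$. There the dyadic pieces of $T$ have comparable norms, and for $2<p<2n$ Theorem \ref{thmC} does not even show that these norms are bounded.

We take from \cite{PT} the method for summing at the critical order. There, each dyadic piece is dilated so as to obtain an estimate into a higher Lebesgue space. It is then averaged over a cube, with the input split at a larger set depending on the cube. The outcome is a power of the ratio between the size of the cube and a critical length, and these powers can be summed. Propositions \ref{key1} and \ref{key2} below are the corresponding estimates for $T$. For $p>2n$ the critical length is the reciprocal of the frequency, and our argument is also close to that of Pramanik, Rogers, and Seeger \cite{PRS}. For $p<2n$ the critical length is much larger, and the pieces oscillate on that scale. We therefore replace the smoothness estimate of \cite{PT} by local higher integrability, which we obtain from a decoupling inequality with no loss. H\"older's inequality then takes the place of the sharp maximal function.

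\medskip

{\bf Notation.} We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the scales and functions involved. The Fourier transform is $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $\Vert m\Vert_{M_p}$ is the norm of $m(D)$ on $L^p$. This norm is unchanged by invertible affine substitutions in $\xi$ and by factors $e^{i(c+y\cdot\xi)}$. For functions of $(s,\xi)$, primes and superscripts $(i)$ denote derivatives in $s$. We put $Q_\rho:=[-\rho/2,\rho/2]^n$.

\medskip

{\bf Organization.} Section \ref{secdec} contains the decomposition of $T$ and the consequences of Theorem \ref{thmC}. The two key estimates are proved in Section \ref{secmain}. Sections \ref{secsuff} and \ref{secnec} prove the sufficiency and the necessity in Theorem \ref{main}. A rescaling computation is placed in the appendix.

\section{Decomposition of the operator}\label{secdec}

We first record two standard facts. If the multipliers $\omega_\nu$ have boundedly overlapping supports and their kernels are bounded in $L^1$, then interpolation between $L^2$ and $L^\infty$ gives
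\begin{equation}\label{lporth}
\sum_\nu\Vert\omega_\nu(D)f\Vert_p^p\lesssim\Vert f\Vert_p^p,\qquad 2\le p<\infty.
\end{equation}
The second fact follows from van der Corput's lemma \cite[Chapter VIII]{St} and its sublevel set version, after a partition into $O(1)$ intervals on each of which one derivative is bounded below.

\begin{lemma}\label{vdc}
Let $L\ge1$ and $c>0$. Let $h$ and $a$ range over bounded subsets of $C^\infty(I)$, with $h$ real and $a$ supported in $[-1,1]$.
\begin{enumerate}
\item If $\sum_{i=1}^L|h^{(i)}|\ge c$ on the support of $a$, then $|\int e^{i\mu h}a|\lesssim\mu^{-1/L}$ for $\mu\ge1$.
\item If $\sum_{i=0}^L|h^{(i)}|\ge c$ on $I$, then $\{|h|\le\epsilon\}$ is covered by $O(1)$ intervals of length $O(\epsilon^{1/L})$.
\end{enumerate}
\end{lemma}

\subsection{Operators at a single scale}

\begin{defn}
A family of pairs $(\zeta,\phi):I\to\R^n\times\R$ is \emph{admissible} if it is bounded in $C^\infty(I)$ and if $|W_\zeta|$ and $|W_{(\zeta,\phi)}|$ are bounded below on $I$ by a positive constant, uniformly in the family.
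\end{defn}

In what follows $(\zeta,\phi)$ ranges over an admissible family, and $\chi$ ranges over a bounded set of smooth functions supported in $[-1,1]$. All constants are uniform in these data. Fix $\psi\in C_c^\infty(\R^n\setminus\{0\})$. For $\Lambda\ge\lambda\ge1$ we define
$$A_\lambda f(x):=\int f\big(x-\zeta(s)\big)e^{i\lambda\phi(s)}\chi(s)\,ds,\qquad A_{\lambda,\Lambda}:=A_\lambda\,\psi(D/\Lambda).$$

\begin{lemma}\label{basic}
Let $2\le p<\infty$ and $\epsilon>0$. Then
\begin{equation}\label{basic1}
\Vert A_\lambda\Vert_{L^p\to L^p}\lesssim\lambda^{-\sigma(p)+\epsilon},\qquad\Vert A_{\lambda,\Lambda}\Vert_{L^p\to L^p}\lesssim\Lambda^{-\sigma(p)+\epsilon},
\end{equation}
and one may take $\epsilon=0$ if $p=2$ or $p>2n$. Moreover, there is $C_1\ge1$ such that, for $2\le p<2n$ and some $\epsilon_0=\epsilon_0(p,n)>0$,
\begin{equation}\label{basic2}
\Vert A_{\lambda,\Lambda}\Vert_{L^p\to L^p}\lesssim\Lambda^{-\sigma(p)-\epsilon_0}\qquad\text{if }\Lambda\ge C_1\lambda.
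\end{equation}
\end{lemma}

\begin{proof}
The multiplier of $A_\lambda$ is $M(\xi,-\lambda)$, where
$$M(\xi,\tau):=\int e^{-i(\xi\cdot\zeta(s)+\tau\phi(s))}\chi(s)\,ds.$$
Lemma \ref{vdc} gives $|M(\xi,\tau)|\lesssim(1+|\xi|+|\tau|)^{-1/(n+1)}$, which is the case $p=2$.

Let $p>2n$. By Theorem \ref{thmC} with $d=n+1$, the continuous function $(1+|\xi|^2+\tau^2)^{1/(2p)}M(\xi,\tau)$ is an $L^p(\R^{n+1})$ multiplier. By de Leeuw's theorem \cite{dL}, its restriction to $\tau=-\lambda$ is an $L^p(\R^n)$ multiplier with no larger norm. The $M_p$ norm of $(1+\lambda^2+|\xi|^2)^{-1/(2p)}$ is $O(\lambda^{-1/p})$, and that of its product with $\psi(\xi/\Lambda)$ is $O(\Lambda^{-1/p})$. This proves \eqref{basic1} with $\epsilon=0$. For $2<p\le2n$, interpolate between $2$ and an exponent slightly larger than $2n$.

If $\Lambda\ge C_1\lambda$ with $C_1$ large, then $\sum_{i=1}^n|\lambda\phi^{(i)}-\xi\cdot\zeta^{(i)}|\gtrsim\Lambda$ on the support of $\psi(\xi/\Lambda)$, since $|W_\zeta|\gtrsim1$. The $L^2$ bound then improves to $\Lambda^{-1/n}$, and the same interpolation gives \eqref{basic2}.
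\end{proof}

\subsection{Dyadic pieces}

Choose $\chi_0\in C_c^\infty((-1,1))$ with $\sum_{k\in\mathbb Z}\chi_0(s-k)=1$. Let $T_k$ be defined by inserting $\chi_0(k+\log_2t)$ in \eqref{defT}. Put
$$\delta_k:=\operatorname{diag}(2^{-ka_1},\dots,2^{-ka_n}),\quad\zeta_k(s):=\delta_k^{-1}\gamma(2^{s-k}),\quad\phi(s):=2^{-\beta s},\quad\lambda_k:=2^{k\beta}.$$
By \eqref{curve}, $\zeta_k(s)\to(2^{a_1s},\dots,2^{a_ns})$ in $C^\infty(I)$. The numbers $a_1,\dots,a_n,-\beta$ are distinct and nonzero, so the two determinants of the limiting pair are nonzero multiples of Vandermonde determinants. Hence $\{(\zeta_k,\phi)\}_{k\ge k_0}$ is admissible for large $k_0$. We also require $\lambda_{k_0}\ge4^{n+1}$.

The operator $T-\sum_{k\ge k_0}T_k$ is convolution with a finite measure. Substituting $t=2^{s-k}$, we find
\begin{equation}\label{conj}
(T_kf)\circ\delta_k=2^{k\alpha}A_{\lambda_k}(f\circ\delta_k),
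\end{equation}
where $A_{\lambda_k}$ is formed with $(\zeta_k,\phi)$ and $\chi(s)=(\log2)2^{-\alpha s}\chi_0(s)$.

Let $\psi_0\in C_c^\infty(\R^n)$ equal $1$ near the origin, with support so small that $|\phi'(s)-\xi\cdot\zeta_k'(s)|\gtrsim1$ there. Take $\psi:=\psi_0-\psi_0(2\,\cdot)$. Define $T_{k,0}$ by replacing $A_{\lambda_k}$ in \eqref{conj} with $A_{\lambda_k}\psi_0(D/\lambda_k)$. For $j\ge1$, define $T_{k,j}$ by replacing it with $A_{\lambda_k,2^j\lambda_k}$. Then $T_k=\sum_{j\ge0}T_{k,j}$.

One integration by parts in $s$ writes the multiplier of $A_{\lambda_k}\psi_0(D/\lambda_k)$ as $\lambda_k^{-1}$ times an integral of multipliers with $M_p$ norm $O(1)$. Therefore
\begin{equation}\label{low}
\Vert T_{k,0}\Vert_{L^p\to L^p}\lesssim2^{-k(\beta-\alpha)}.
\end{equation}

\subsection{Rescaling}

We return to a general admissible family and write
$$\Phi(s,\xi):=\phi(s)-\xi\cdot\zeta(s).$$
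Let $G(s)\in\R^n$ be the unique solution of the linear system $\Phi^{(i)}(s,G(s))=0$, $1\le i\le n$. It is the frequency at which the phase is most degenerate. For $0<\theta\le1$ consider the parallelepiped
$$\Pi(s,\theta):=\big\{\xi:|\Phi^{(i)}(s,\xi)|\le C_0\theta^{n+1-i},\ 1\le i\le n\big\}.$$
Here $C_0$ is any fixed constant, on which the estimates may depend. The set $\Pi(s,\theta)$ is centered at $G(s)$ and has diameter $O(\theta)$.

Given $|s_0|\le2$ and $0<r\le1/2$, let $L$ be the matrix with columns $r^i\zeta^{(i)}(s_0)$, $1\le i\le n$. The \emph{rescaling at $(s_0,r)$} is given by
\begin{gather*}
\wt\zeta(u):=L^{-1}\big(\zeta(s_0+ru)-\zeta(s_0)\big),\qquad\wt\xi:=r^{-n-1}L^{t}\big(\xi-G(s_0)\big),\\
\wt\phi(u):=r^{-n-1}\big(\Phi(s_0+ru,G(s_0))-\Phi(s_0,G(s_0))\big).
\end{gather*}
Objects formed with $(\wt\zeta,\wt\phi)$ carry a tilde. Directly from the definitions,
\begin{equation}\label{phaseid}
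\Phi(s_0+ru,\xi)=\Phi(s_0,\xi)+r^{n+1}\wt\Phi(u,\wt\xi).
\end{equation}
In particular $\wt\Phi^{(i)}(u,\wt\xi)=r^{i-n-1}\Phi^{(i)}(s_0+ru,\xi)$. So $\xi\mapsto\wt\xi$ maps $\Pi(s_0+ru,\theta)$ onto $\wt\Pi(u,\theta/r)$. The inverse map has Jacobian comparable to $r^{n(n+1)/2}$, and its linear part has norm $O(r)$.

\begin{lemma}\label{rescale}
We have $|G'|\sim1$. The rescalings of the members of an admissible family form an admissible family. Moreover, $\wt G$ is within $O(r)$, in $C^1(I)$, of the curve
$$G_*(u):=-w\Big(\frac{(-u)^{n+1-j}}{(n+1-j)!}\Big)_{1\le j\le n}$$
for some real number $w$ with $|w|\sim1$.
\end{lemma}

The proof is in the appendix. Since $|G'|\sim1$ and $G''$ is bounded, the sets $\Pi(s_\nu,\theta)$ have bounded overlap whenever the points $s_\nu$ are $\theta$-separated.

\section{Main estimates}\label{secmain}

\subsection{Local norms}

By a box we mean a rectangle centered at the origin with sides parallel to the axes. For a box $\Omega$ we define
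$$\Vert F\Vert_{p,q;\Omega}:=\bigg\Vert x\mapsto\Big(\frac1{|\Omega|}\int_{x+\Omega}|F|^q\Big)^{1/q}\bigg\Vert_{L^p(\R^n)},$$
and we write $\Vert F\Vert_{p,q;\rho}$ when $\Omega=Q_\rho$. This quantity equals $\Vert F\Vert_p$ if $q=p$. It increases with $q$ and is log-convex in $1/q$. It is a mixed norm of $(x,y)\mapsto F(x+y)$, so the Riesz--Thorin theorem applies to it \cite{BP}. H\"older's inequality on each $x+\Omega$, followed by the Cauchy--Schwarz inequality in $x$, gives
\begin{equation}\label{holder}
\Vert F_1F_2\Vert_{p/2}\le\Vert F_1\Vert_{p,q;\Omega}\Vert F_2\Vert_{p,r;\Omega},\qquad\frac1q+\frac1r=\frac2p.
\end{equation}
If $\Omega'\subset\Omega$ are boxes, then
\begin{align}
\Vert F\Vert_{p,r;\Omega}&\lesssim\Vert F\Vert_{p,r;\Omega'}&&(r\le p),\label{mono1}\\
\Vert F\Vert_{p,q;\Omega}&\lesssim\big(|\Omega|/|\Omega'|\big)^{\frac1p-\frac1q}\Vert F\Vert_{p,q;\Omega'}&&(q\ge p).\label{mono2}
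\end{align}
To see this, cover $\Omega$ by about $|\Omega|/|\Omega'|$ translates of $\Omega'$. Then use Jensen's inequality for \eqref{mono1} and $\ell^p\subset\ell^q$ for \eqref{mono2}.

We fix a Schwartz function $\eta$ with $|\eta|\ge1$ on $Q_1$ and with $\widehat\eta$ supported in the unit ball.

\subsection{Key estimates}

Let $2<p<\infty$ and $p\ne2n$. The critical length for $A_{\lambda,\Lambda}$ is $\Lambda^{-\kappa}$, where
$$\kappa:=\begin{cases}1/(n+1)&\text{if }p<2n,\\1&\text{if }p>2n.\end{cases}$$
In both propositions we assume that $\Lambda\ge\lambda\ge4^{n+1}$. If $p<2n$, we also assume that $\Lambda\le C_1\lambda$.

\begin{proposition}\label{key1}
There is $q\in(p,\infty)$ such that
$$\Vert A_{\lambda,\Lambda}f\Vert_{p,q;\Lambda^{-\kappa}}\lesssim\Lambda^{-\sigma(p)}\Vert f\Vert_p.$$
In particular, $\Vert A_{\lambda,\Lambda}f\Vert_p\lesssim\Lambda^{-\sigma(p)}\Vert f\Vert_p$.
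\end{proposition}

\begin{proposition}\label{key2}
For each $r\in[1,p)$ there is $\epsilon>0$ such that
$$\Vert A_{\lambda,\Lambda}f\Vert_{p,r;\rho}\lesssim(\rho\Lambda^\kappa)^{-\epsilon}\Lambda^{-\sigma(p)}\Vert f\Vert_p,\qquad\Lambda^{-\kappa}\le\rho\le1.$$
\end{proposition}

Two lemmas are needed for Proposition \ref{key1}. In both, $0<\theta\le1$, the points $s_\nu\in[-2,2]$ are $\theta$-separated, and $F_\nu$ are Schwartz functions with $\widehat{F_\nu}$ supported in $\Pi(s_\nu,\theta)$. We write
$$X:=\Big(\sum_\nu\Vert F_\nu\Vert_p^p\Big)^{1/p},\qquad e(p):=\frac12-\frac1p-n^2\Big(\frac1p-\frac1{2n}\Big).$$
The first lemma rests on a frequency decomposition of the square function, as in the high--low method \cite{GMW}.

\begin{lemma}\label{square}
There is $p_*=p_*(n)\in[3,2n)$ such that, for $p_*\le p\le2n$, we have $e(p)\ge1/8$ and
$$\Big\Vert\Big(\sum_\nu|F_\nu|^2\Big)^{1/2}\Big\Vert_{2n}\lesssim\theta^{-e(p)}X.$$
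\end{lemma}

\begin{proof}
Since $e(2n)\ge1/4$, the first assertion holds for $p$ near $2n$. The function $|F_\nu|^2$ has Fourier support in
$$\Pi_\nu^0:=\{\xi:|\xi\cdot\zeta^{(i)}(s_\nu)|\le2C_0\theta^{n+1-i},\ 1\le i\le n\}\subset\{|\xi|\lesssim\theta\}.$$
Let $\omega_\nu$ be a bump function adapted to $2\Pi_\nu^0$ and equal to $1$ on $\Pi^0_\nu$. Let $\Delta_l$ be smooth Littlewood--Paley projections, summing to the identity, onto $|\xi|\lesssim\theta^n$ for $l=0$ and onto $|\xi|\sim2^l\theta^n$ for $l\ge1$. Only those $l$ with $2^l\lesssim\theta^{1-n}$ matter.

Suppose that $l\ge1$, $|\xi|\sim2^l\theta^n$, and $\omega_\nu(\xi)\ne0$. Then $h(s):=\xi\cdot\zeta'(s)/|\xi|$ satisfies $|h(s_\nu)|\lesssim2^{-l}$. Since $\sum_{i=0}^{n-1}|h^{(i)}|\gtrsim1$, Lemma \ref{vdc} shows that the number of such $\nu$ is at most a constant times
$$1+\theta^{-1}2^{-l/(n-1)}\lesssim\theta^{-1}2^{-l/(n-1)}.$$
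This bound is trivial for $l=0$.

Consider the map $(h_\nu)\mapsto\Delta_l\sum_\nu\omega_\nu(D)h_\nu$ from $\ell^u(L^u)$ to $L^u$. Its norm is $O(1)$ for $u=1$ and $O(\theta^{-1})$ for $u=\infty$. For $u=2$ it is $O(\theta^{-1/2}2^{-l/(2n-2)})$, by Plancherel's theorem and the count above. By interpolation it is $O(\theta^{-(1-1/u)}2^{-cl})$ for $3/2\le u\le n$, with $c=c(n)>0$. Take $u=p/2$ and $h_\nu=|F_\nu|^2$. Bernstein's inequality gives
$$\Big\Vert\Delta_l\sum_\nu|F_\nu|^2\Big\Vert_n\lesssim(2^l\theta^n)^{n(\frac2p-\frac1n)}\theta^{-(1-\frac2p)}2^{-cl}X^2=2^{-l(c-n(\frac2p-\frac1n))}\theta^{-2e(p)}X^2.$$
This is summable in $l$ when $p$ is close to $2n$.
\end{proof}

The second lemma combines the broad--narrow argument of Bourgain and Guth \cite{BG} with the classical orthogonality for products of $n$ functions. See \cite{Fe1} for $n=2$, and \cite{GGPRY} for a related square function estimate in $L^{2n}$.

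\begin{lemma}\label{decouple}
For $p_*\le p\le2n$ we have
\begin{equation}\label{dec1}
\Big\Vert\sum_\nu F_\nu\Big\Vert_{2n}\lesssim\theta^{-e(p)}X
\end{equation}
and
\begin{equation}\label{dec2}
\Big\Vert\sum_\nu F_\nu\Big\Vert_{p,2n;\theta^{-n}}\lesssim\theta^{-(\frac12-\frac1p)}X.
\end{equation}
\end{lemma}

\begin{proof}
Put $K:=(6n)^8$. Let $r_0\le1/2$ be a small constant, to be chosen in terms of $K$ and the family. If $\theta\ge r_0$, there are $O(1)$ terms and \eqref{dec1} follows from Bernstein's inequality. So let $\theta<r_0$. By the triangle inequality, we may assume that all $s_\nu$ lie in one half-open interval of length $r_0$ with left endpoint in $[-2,2]$.

Divide this interval repeatedly into $K$ equal parts. The intervals of generation $l$ have length $r_l:=r_0K^{-l}$. Let $l_1$ be the first index with $r_{l_1}\le\theta$, so that each interval of generation $l_1$ contains at most one $s_\nu$. For an interval $\tau$ put
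$$F_\tau:=\sum_{s_\nu\in\tau}F_\nu,\qquad X_\tau:=\Big(\sum_{s_\nu\in\tau}\Vert F_\nu\Vert_p^p\Big)^{1/p},\qquad\Br_\tau:=\max\prod_{i=1}^n|F_{\tau_i}|^{1/n}.$$
The maximum is over all $n$-tuples of distinct, pairwise nonadjacent children of $\tau$.

At a given point, choose children $\tau_1,\dots,\tau_n$ in turn. Each $\tau_i$ maximizes $|F_{\tau_i}|$ among the children neither equal nor adjacent to those already chosen. At most $3(n-1)$ children are excluded at the last step, and each remaining child contributes at most $|F_{\tau_n}|\le\Br_\tau$. Hence $|F_\tau|\le3n|F_{\tau_1}|+K\Br_\tau$. Iteration yields
\begin{equation}\label{bn}
\Big|\sum_\nu F_\nu\Big|\le K\sum_{l<l_1}(3n)^l\max_{|\tau|=r_l}\Br_\tau+(3n)^{l_1}\max_\nu|F_\nu|.
\end{equation}

We claim that, for $|\tau|=r_l$ and $l<l_1$,
\begin{equation}\label{broad}
\Vert\Br_\tau\Vert_{2n}\lesssim(r_l/\theta)^{e(p)}X_\tau.
\end{equation}
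Rescale at $(s_0,r_l)$, where $s_0$ is the left endpoint of $\tau$. This multiplies the constant in \eqref{broad} by the power $\frac1p-\frac1{2n}\ge0$ of a bounded Jacobian. We may therefore assume that $\tau=[0,1)$ and that $\widehat{F_\nu}$ is supported in $\wt\Pi(u_\nu,\wt\theta)$, where $\wt\theta=\theta/r_l$ and the $u_\nu$ are $\wt\theta$-separated.

Fix nonadjacent children $\tau_1,\dots,\tau_n$. The determinant $\det(G_*'(v_1),\dots,G_*'(v_n))$ is a nonzero multiple of $w^n\prod_{i<j}(v_j-v_i)$. So it has constant sign and is bounded away from zero on $\tau_1\times\dots\times\tau_n$. By Lemma \ref{rescale}, the same is true for $\wt G$ if $r_0$ is small. For $v_i,v_i'\in\tau_i$, write $\wt G(v_i)-\wt G(v_i')$ as $v_i-v_i'$ times an average of $\wt G'$ over a subinterval of $\tau_i$. By multilinearity, the determinant of these $n$ averages is bounded away from zero. Thus
$$\Big|\sum_{i=1}^n\big(\wt G(v_i)-\wt G(v_i')\big)\Big|\gtrsim\max_i|v_i-v_i'|.$$
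It follows that the sets $\wt\Pi(u_{\nu_1},\wt\theta)+\dots+\wt\Pi(u_{\nu_n},\wt\theta)$, with $u_{\nu_i}\in\tau_i$, have bounded overlap. By Plancherel's theorem,
$$\int\prod_{i=1}^n|F_{\tau_i}|^2\lesssim\sum_{\nu_1,\dots,\nu_n}\int\prod_{i=1}^n|F_{\nu_i}|^2\le\int\Big(\sum_{u_\nu\in\tau}|F_\nu|^2\Big)^n.$$
Lemma \ref{square}, applied to the rescaled pair, now gives \eqref{broad}.

Since $p\le2n$, \eqref{broad} implies $\Vert\max_{|\tau|=r_l}\Br_\tau\Vert_{2n}\lesssim(r_l/\theta)^{e(p)}X$. Bernstein's inequality gives the same bound for $\Vert\max_\nu|F_\nu|\Vert_{2n}$ with $l=l_1$, because $r_{l_1}\ge\theta/K$. Finally, $(3n)^lr_l^{e(p)}\le(3n)^lK^{-l/8}=2^{-l}$. So \eqref{bn} proves \eqref{dec1}.

For \eqref{dec2}, put $\eta_x(y):=\eta(\theta^n(y-x))$ and $Q:=Q_{\theta^{-n}}$, so that $|Q|=\theta^{-n^2}$. The functions $\eta_xF_\nu$ satisfy the same hypothesis with a larger $C_0$. By \eqref{dec1},
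$$\Big(\frac1{|Q|}\int_{x+Q}\Big|\sum_\nu F_\nu\Big|^{2n}\Big)^{\frac1{2n}}\lesssim\theta^{-(\frac12-\frac1p)}\Big(\frac1{|Q|}\sum_\nu\Vert\eta_xF_\nu\Vert_p^p\Big)^{\frac1p}.$$
Take the $L^p$ norm in $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key1}]
Suppose first that $p>2n$. The function $F=A_{\lambda,\Lambda}f$ has Fourier support in $\{|\xi|\lesssim\Lambda\}$. Applying Bernstein's inequality to $\eta(\Lambda(\cdot-x))F$ and integrating in $x$, we get $\Vert F\Vert_{p,\infty;1/\Lambda}\lesssim\Vert F\Vert_p$. Lemma \ref{basic} finishes this case.

Now let $2<p<2n$, so that $\Lambda\sim\lambda$. It suffices to prove the estimate with $\lambda$ in place of $\Lambda$ in the side-length and on the right. We have $A_{\lambda,\Lambda}=m(D/\lambda)$, where
$$m(\xi):=\psi(\lambda\xi/\Lambda)\int e^{i\lambda\Phi(s,\xi)}\chi(s)\,ds.$$
We decompose according to the degeneracy of the phase, as in \cite{PS,BGHS,KLO}. Put $\theta_l:=2^l\lambda^{-1/(n+1)}$, and let $l_1\ge1$ be the largest index with $\theta_{l_1}\le1/2$. Take $b\in C_c^\infty(\R^n)$ equal to $1$ on $Q_1$. Set $b_{-1}:=0$, $b_{l_1}:=1$, and
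$$b_l(s,\xi):=b\big(\theta_l^{-n}\Phi'(s,\xi),\ \theta_l^{-n+1}\Phi''(s,\xi),\ \dots,\ \theta_l^{-1}\Phi^{(n)}(s,\xi)\big),\qquad0\le l<l_1.$$
Then $m=\sum_{l=0}^{l_1}m_l$ and $m_l=\sum_\nu m_{l,\nu}$, where
$$m_{l,\nu}(\xi):=\psi(\lambda\xi/\Lambda)\int e^{i\lambda\Phi(s,\xi)}(b_l-b_{l-1})(s,\xi)\,\chi_0(s/\theta_l-\nu)\,\chi(s)\,ds.$$
Only those $\nu$ with $s_\nu:=\nu\theta_l\in[-2,2]$ occur.

Rescale at $(s_\nu,\theta_l)$ and put $\mu_l:=\lambda\theta_l^{n+1}=2^{l(n+1)}$. By \eqref{phaseid},
$$m_{l,\nu}(\xi)=\theta_l\,e^{i\lambda\Phi(s_\nu,\xi)}\int e^{i\mu_l\wt\Phi(u,\wt\xi)}a(u,\wt\xi)\,du.$$
In the new variables, $b_l$ is the function $b(\wt\Phi',\dots,\wt\Phi^{(n)})$ when $l<l_1$, and $b_{l-1}$ has the same form with fixed dilations of the arguments. Hence $a$ has uniformly bounded derivatives of every order and is supported where $|u|\le1$ and $|\wt\xi|\lesssim1$. For $l=l_1$ the bound on $\wt\xi$ comes from $\psi$, since $\theta_{l_1}\sim1$. As $\wt\Phi^{(i)}(0,\wt\xi)=-\wt\xi_i$, the multiplier $m_{l,\nu}$ is supported in $\Pi(s_\nu,\theta_l)$ for a suitable $C_0$.

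If $l\ge1$, then $\max_{1\le i\le n}|\wt\Phi^{(i)}|\ge2^{-n-1}$ on the support of $a$, since otherwise $b_l=b_{l-1}=1$. Lemma \ref{vdc} therefore gives $|m_{l,\nu}|\lesssim\theta_l\mu_l^{-1/n}$, and this is trivial for $l=0$. By bounded overlap in $\nu$,
\begin{equation}\label{mlL2}
\Vert m_l(D/\lambda)f\Vert_2\lesssim\lambda^{-\sigma(2)}2^{-l/n}\Vert f\Vert_2.
\end{equation}

Next let $\max(p,p_*)<p_0<2n$ and $\epsilon>0$. Write $a(u,\wt\xi)=\int a_y(u)e^{-iy\cdot\wt\xi}\,dy$. The functions $(1+|y|)^{n+1}a_y$ are bounded in $C^\infty$ and supported in $[-1,1]$. So \eqref{basic1}, applied to the rescaled pair, gives
$$\Vert m_{l,\nu}\Vert_{M_{p_0}}\lesssim\theta_l\,\mu_l^{-\sigma(p_0)+\epsilon}.$$
Insert bump functions equal to $1$ on the sets $\Pi(s_\nu,\theta_l)$ and use \eqref{lporth}. We obtain
$$\Big(\sum_\nu\Vert m_{l,\nu}(D/\lambda)f\Vert_{p_0}^{p_0}\Big)^{1/p_0}\lesssim\theta_l\,\mu_l^{-\sigma(p_0)+\epsilon}\Vert f\Vert_{p_0}.$$
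Since $\frac12+\frac1{p_0}=(n+1)\sigma(p_0)$, a dilated form of \eqref{dec2} yields
$$\Vert m_l(D/\lambda)f\Vert_{p_0,2n;\lambda^{-1}\theta_l^{-n}}\lesssim\theta_l^{\frac12+\frac1{p_0}}\mu_l^{-\sigma(p_0)+\epsilon}\Vert f\Vert_{p_0}=\lambda^{-\sigma(p_0)}\mu_l^{\epsilon}\Vert f\Vert_{p_0}.$$
The side-length here is $2^{-ln}\lambda^{-\kappa}$. Hence, by \eqref{mono2},
\begin{equation}\label{mlLp}
\Vert m_l(D/\lambda)f\Vert_{p_0,2n;\lambda^{-\kappa}}\lesssim\lambda^{-\sigma(p_0)}2^{l\epsilon'}\Vert f\Vert_{p_0},\qquad\epsilon':=(n+1)\epsilon+n^2\Big(\frac1{p_0}-\frac1{2n}\Big).
\end{equation}

Define $\vartheta\in(0,1)$ and $q$ by
$$\frac1p=\frac{1-\vartheta}2+\frac\vartheta{p_0},\qquad\frac1q=\frac{1-\vartheta}2+\frac\vartheta{2n}.$$
Then $q>p$. As $\sigma$ is affine in $1/p$ for $2\le p\le2n$, interpolation of \eqref{mlL2} and \eqref{mlLp} gives
$$\Vert m_l(D/\lambda)f\Vert_{p,q;\lambda^{-\kappa}}\lesssim\lambda^{-\sigma(p)}2^{-l(\frac{1-\vartheta}n-\epsilon')}\Vert f\Vert_p.$$
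When $p_0\to2n$ and $\epsilon\to0$, the number $\epsilon'$ tends to $0$, while $1-\vartheta$ has a positive limit because $p<2n$. We fix $p_0$ and $\epsilon$ with $\epsilon'<(1-\vartheta)/n$ and sum in $l$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key2}]
It is enough to treat one value of $r<p$. Smaller values follow by monotonicity, and larger ones by log-convexity and the $L^p$ bound in Proposition \ref{key1}. Let $Q$ be any cube of side-length $\rho\le1$.

\smallskip
{\bf The case $2<p<2n$.} The tube $P:=Q-\zeta([-1,1])$ has measure $O(\rho^{n-1})$. Let $f^{(0)}$ be the restriction of $f$ to $P$. Then $A_\lambda f=A_\lambda f^{(0)}$ on $Q$, and the $L^2$ bound gives
$$\Big(\frac1{|Q|}\int_Q|A_\lambda f|^2\Big)^{1/2}\lesssim\lambda^{-\frac1{n+1}}\rho^{-\frac n2}\Vert f^{(0)}\Vert_2\lesssim\lambda^{-\frac1{n+1}}\rho^{-\frac12}\Vert f\Vert_\infty.$$
Interpolating with the $L^2$ bound, we find
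$$\Vert A_\lambda f\Vert_{p,2;\rho}\lesssim\lambda^{-\frac1{n+1}}\rho^{-(\frac12-\frac1p)}\Vert f\Vert_p=(\rho\lambda^\kappa)^{-(\frac12-\frac1p)}\lambda^{-\sigma(p)}\Vert f\Vert_p.$$
Apply this to $\psi(D/\Lambda)f$ and recall that $\Lambda\sim\lambda$.

\smallskip
{\bf The case $p>2n$.} We shall prove that
\begin{equation}\label{infty}
\Vert A_{\lambda,\Lambda}f\Vert_{L^2(Q)}\lesssim(\rho\Lambda)^{-\frac1{8n}}|Q|^{\frac12}\Vert f\Vert_\infty.
\end{equation}
Interpolating this bound for the norm $\Vert\cdot\Vert_{\infty,2;\rho}$ with \eqref{basic1} at an exponent in $(2n,p)$ gives the assertion for some $r<p$.

Put $\Psi(s,\xi):=(\lambda/\Lambda)\phi(s)-\xi\cdot\zeta(s)$ and $\theta:=(\rho\Lambda)^{-1/4}\le1$. Let $\chi_1\in C_c^\infty(\R)$ be real and equal to $1$ near $0$. Then $A_{\lambda,\Lambda}=(m^0+m^1)(D/\Lambda)$, where
$$m^0(\xi):=\int e^{i\Lambda\Psi(s,\xi)}c_s(\xi)\chi(s)\,ds,\qquad c_s(\xi):=\chi_1\big(\Psi'(s,\xi)/\theta\big)\psi(\xi),$$
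and $m^1$ is defined in the same way with $1-\chi_1$ in place of $\chi_1$.

With $h(v):=(1-\chi_1(v))/v$, integration by parts gives
$$m^1(\xi)=\frac{i\psi(\xi)}{\Lambda\theta}\int e^{i\Lambda\Psi}\Big(\theta^{-1}\Psi''\,h'(\Psi'/\theta)\,\chi+h(\Psi'/\theta)\,\chi'\Big)\,ds.$$
The functions $h$ and $h'$ belong to the Sobolev space $H^1(\R)$, so they have integrable Fourier transforms. Since $\Psi'$ is affine in $\xi$, the multipliers $h(\Psi'/\theta)$ and $h'(\Psi'/\theta)$ are Fourier transforms of measures of mass $O(1)$. So are $\psi$ and $\psi\Psi''$. Hence the norm of $m^1(D/\Lambda)$ on $L^\infty$ is $O(\Lambda^{-1}\theta^{-2})$, which is $O((\rho\Lambda)^{-1/2})$ because $\rho\le1$.

For $m^0$ we use duality. Let $g$ be supported in $Q$ with $\Vert g\Vert_2=1$, and put $g_s:=\overline{c_s}(D/\Lambda)g$. Then
$$|\langle m^0(D/\Lambda)f,g\rangle|\lesssim\Vert f\Vert_\infty\int_{-1}^1\Vert g_s\Vert_1\,ds.$$
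The kernel of $\overline{c_s}(D/\Lambda)$ is $O(\Lambda^n(1+\theta\Lambda|y|)^{-2n-1})$. Since $\theta\Lambda\rho=\theta^{-3}$, its $L^1$ norm on $\{|y|>\rho\}$ is $O(\theta)$. Splitting the integral of $|g_s|$ at the triple of $Q$, we get
$$\Vert g_s\Vert_1\lesssim|Q|^{1/2}\big(\Vert g_s\Vert_2+\theta\big).$$
On the support of $\psi$ we have $\sum_{i=1}^{n+1}|\Psi^{(i)}|\gtrsim1$. Lemma \ref{vdc}, applied to $\Psi'$, gives $\int_{-1}^1|c_s(\xi)|^2\,ds\lesssim\theta^{1/n}$ for every $\xi$. By Plancherel's theorem, $\int_{-1}^1\Vert g_s\Vert_2^2\,ds\lesssim\theta^{1/n}$. Therefore $\int_{-1}^1\Vert g_s\Vert_1\,ds\lesssim|Q|^{1/2}\theta^{1/(2n)}$, and \eqref{infty} follows.
\end{proof}

\section{Proof of Theorem \ref{main}: sufficiency}\label{secsuff}

We use the following standard summation lemma.

\begin{lemma}\label{sum}
Let $p>2$ and $\epsilon>0$. If $\Vert F_kF_{k'}\Vert_{p/2}\le2^{-\epsilon|k-k'|}c_kc_{k'}$ for all $k,k'$, where $c_k\ge0$, then
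$$\Big\Vert\sum_k|F_k|\Big\Vert_p\lesssim\Big(\sum_kc_k^p\Big)^{1/p}.$$
\end{lemma}

\begin{proof}
Let $N\ge p$ be an integer. Then
$$\Big(\sum_k|F_k|\Big)^p\le\Big(\sum_k|F_k|^{p/N}\Big)^N\le N!\sum_{k_1\le\dots\le k_N}\prod_{i=1}^N|F_{k_i}|^{p/N}.$$
Apply H\"older's inequality with the first and last factors grouped together. Since $\Vert F_k\Vert_p\le c_k$, the integral of one product is at most
$$2^{-\frac{\epsilon p}N(k_N-k_1)}\prod_{i=1}^Nc_{k_i}^{p/N}\le2^{-\frac{\epsilon p}N(k_N-k_1)}\sum_{i=1}^Nc_{k_i}^p.$$
With one index fixed, the sum of the exponential factor over the other indices is $O(1)$.
\end{proof}

By \eqref{low}, it remains to estimate the sum of the $T_{k,j}$ with $k\ge k_0$ and $j\ge1$. If $\alpha<\beta\sigma(p)$, their norms are summable by \eqref{basic1}. This covers the case $p=2n$.

From now on let $\alpha=\beta\sigma(p)$ and $p\ne2n$. Fix $j\ge1$ and write $\Lambda_k:=2^j\lambda_k$. Choose $\psi_1\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ on the support of $\psi$, and put
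$$f_k:=\psi_1(\Lambda_k^{-1}\delta_kD)f,\qquad F_k:=T_{k,j}f=T_{k,j}f_k,\qquad c_k:=2^{-j\sigma(p)}\Vert f_k\Vert_p.$$
When $k$ increases by one, $|\Lambda_k^{-1}\delta_k\xi|$ decreases at least by the factor $2^\beta$. The multipliers defining the $f_k$ thus have bounded overlap, uniformly in $j$, and \eqref{lporth} gives
\begin{equation}\label{ck}
\Big(\sum_kc_k^p\Big)^{1/p}\lesssim2^{-j\sigma(p)}\Vert f\Vert_p.
\end{equation}
Note also that $2^{k\alpha}\Lambda_k^{-\sigma(p)}=2^{-j\sigma(p)}$.

If $p=2$, then $\Vert F_k\Vert_2\lesssim c_k$ by \eqref{basic1}. The $F_k$ have boundedly overlapping Fourier supports, so $\Vert\sum_kF_k\Vert_2\lesssim2^{-j\sigma(2)}\Vert f\Vert_2$. This is summable in $j$.

If $2<p<2n$ and $2^j\ge C_1$, then \eqref{basic2} gives $\Vert T_{k,j}\Vert_{L^p\to L^p}\lesssim\Lambda_k^{-\epsilon_0}$. This is summable in $k$ and $j$.

In the remaining cases Propositions \ref{key1} and \ref{key2} apply. Let $q$ be as in Proposition \ref{key1}, and define $r\in(p/2,p)$ by $1/q+1/r=2/p$. Consider the boxes
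$$\Omega_k:=\delta_kQ_{\Lambda_k^{-\kappa}}.$$
Undoing the dilation in \eqref{conj}, Proposition \ref{key1} gives
$$\Vert F_k\Vert_{p,q;\Omega_k}\lesssim c_k.$$
Let $k'\ge k$ and $\rho:=\Lambda_k^{-\kappa}$. Then $\Lambda_{k'}^{-\kappa}\le\rho\le1$ and $\delta_{k'}Q_\rho\subset\Omega_k$. By \eqref{mono1} and Proposition \ref{key2},
$$\Vert F_{k'}\Vert_{p,r;\Omega_k}\lesssim\Vert F_{k'}\Vert_{p,r;\delta_{k'}Q_\rho}\lesssim(\rho\Lambda_{k'}^\kappa)^{-\epsilon}c_{k'}=2^{-\epsilon\kappa\beta(k'-k)}c_{k'}.$$
Hence \eqref{holder} yields
$$\Vert F_kF_{k'}\Vert_{p/2}\lesssim2^{-\epsilon\kappa\beta|k-k'|}c_kc_{k'},$$
uniformly in $j$. By Lemma \ref{sum} and \eqref{ck},
$$\Big\Vert\sum_{k\ge k_0}|T_{k,j}f|\Big\Vert_p\lesssim2^{-j\sigma(p)}\Vert f\Vert_p.$$
Summation in $j$ completes the proof of sufficiency.

\section{Proof of Theorem \ref{main}: necessity}\label{secnec}

We use one family of test functions, whose images are large on a thin slab. The two extreme members of the family are analogues of known examples for averages over curves \cite{OS,BGHS}. At $p=2n$ all members are equally strong, and we superpose many of them. A failure of this kind at a corner of the admissible range was found by Christ \cite{Cr} for averages over degenerate plane curves.

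Choose $t_0\le1$ such that $\gamma_1$ is positive and strictly increasing on $(0,t_0]$. Let $T'$ be defined as in \eqref{defT}, with upper limit $t_0$. It is bounded on $L^p$ exactly when $T$ is. Enlarging $k_0$, we may assume that $2^{4-k_0}\le t_0$, and that the first component $z_k$ of $\zeta_k$ satisfies $z_k\sim1$ and $z_k'\sim1$ on $I$.

\begin{lemma}\label{test}
There is $c>0$ with the following property. Let $k\ge k_0$ and $\lambda_k^{-1/(n+1)}\le\theta\le1$. For each integer $0\le\nu<\lfloor1/\theta\rfloor$ there is a smooth function $f_{k,\nu}$, with $|f_{k,\nu}|\le1$, such that
\begin{enumerate}
\item $f_{k,\nu}(x)=0$ unless $-x_1=\gamma_1(2^{s-k})$ for some $s\in(\nu\theta,(\nu+1)\theta)$;
\item $|T'f_{k,\nu}(x)|\gtrsim2^{k\alpha}\theta$ whenever $|x_1|\le c\,2^{-ka_1}\lambda_k^{-1}\theta^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form $\Phi$ and $G$ with the pair $(\zeta_k,\phi)$. Write $\lambda=\lambda_k$, $s_\nu=\nu\theta$, and $\xi_\nu=G(s_\nu)$. Fix a nonzero $\chi_2\in C_c^\infty((0,1))$ with $0\le\chi_2\le1$. Define $h\in C_c^\infty(\R)$ by
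$$h\big(-z_k(s)\big):=e^{-i\lambda\Phi(s,\xi_\nu)}\chi_2\big((s-s_\nu)/\theta\big),\qquad s\in I,$$
and $h:=0$ outside $-z_k(I)$. Put $f_{k,\nu}(\delta_ky):=h(y_1)e^{i\lambda\xi_\nu\cdot y}$. Then (1) holds.

Let $x=\delta_ky$ with $|y_1|\le c\lambda^{-1}\theta^{-n}$. Since $\lambda\theta^{n+1}\ge1$, we have $|y_1|\le c\theta$. By the monotonicity of $\gamma_1$, only $t=2^{s-k}$ with $s\in[-1,2]$ contribute to $T'f_{k,\nu}(x)$ when $c$ is small. Define $s'$ by $z_k(s')=z_k(s)-y_1$, so that $|s-s'|\lesssim|y_1|$. Then
$$|T'f_{k,\nu}(x)|=(\log2)\,2^{k\alpha}\Big|\int e^{i\lambda(\Phi(s,\xi_\nu)-\Phi(s',\xi_\nu))}\chi_2\Big(\frac{s'-s_\nu}\theta\Big)2^{-\alpha s}\,ds\Big|.$$
On the support of the integrand, $s$ and $s'$ are within $O(\theta)$ of $s_\nu$. The definition of $G$ gives $|\Phi'(v,\xi_\nu)|\lesssim|v-s_\nu|^n$. So the phase is $O(\lambda\theta^n|y_1|)=O(c)$. For small $c$, the real part of the integral is therefore comparable to $\theta$.
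\end{proof}

Suppose that $T'$ is bounded on $L^p$, where $2\le p<\infty$. For $w>0$ let
$$\mathcal K(w):=\big\{k\ge k_0:\ 2^{-k(a_1+\beta)}\le w\le2^{-k(a_1+\frac\beta{n+1})}\big\}.$$
For $k\in\mathcal K(w)$ define $\theta_k$ by $2^{-ka_1}\lambda_k^{-1}\theta_k^{-n}=w$. Then $\lambda_k^{-1/(n+1)}\le\theta_k\le1$. Given a subset $\mathcal K\subset\mathcal K(w)$, put
$$f(x):=\Theta(x'/R)\sum_{k\in\mathcal K}2^{ka_1/p}\sum_\nu\varepsilon_{k,\nu}f_{k,\nu}(x),\qquad x=(x_1,x').$$
Here $f_{k,\nu}$ is taken with $\theta=\theta_k$, the $\varepsilon_{k,\nu}$ are independent random signs, $\Theta\in C_c^\infty(\R^{n-1})$ equals $1$ on the unit ball, and $R$ is large.

The functions $f_{k,\nu}$ have disjoint supports. For each $k$, these supports lie in a slab of width $O(2^{-ka_1})$. Hence
$$\Vert f\Vert_p^p\lesssim R^{n-1}\,\#\mathcal K.$$
Since $\gamma$ is bounded, the cutoff does not affect $T'f(x)$ for $|x'|\le R/2$. As $p\ge2$, Lemma \ref{test} gives, on the set where $|x_1|\le cw$ and $|x'|\le R/2$,
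$$\mathbb E|T'f(x)|^p\ge\big(\mathbb E|T'f(x)|^2\big)^{p/2}\gtrsim\Big(\sum_{k\in\mathcal K}2^{2ka_1/p}\,2^{2k\alpha}\,\theta_k\Big)^{p/2}.$$
Integrate over this set, and use $w2^{ka_1}=\lambda_k^{-1}\theta_k^{-n}$. We conclude that
\begin{equation}\label{nec}
\sum_{k\in\mathcal K}2^{2k\alpha}\lambda_k^{-2/p}\theta_k^{1-2n/p}\lesssim(\#\mathcal K)^{2/p},
\end{equation}
uniformly in $w$ and $\mathcal K$.

First take $\mathcal K=\{k\}$ and let $k\to\infty$. Choosing $w$ so that $\theta_k=1$, we get $\alpha\le\beta/p$. Choosing $w$ so that $\theta_k=\lambda_k^{-1/(n+1)}$, we get $\alpha\le\frac\beta{n+1}(\frac12+\frac1p)$. Thus $\alpha\le\beta\sigma(p)$.

Finally, suppose that $p=2n$ and $\alpha=\beta/(2n)$. Every term on the left of \eqref{nec} then equals $1$, so $\#\mathcal K(w)\lesssim(\#\mathcal K(w))^{1/n}$. This is impossible for $n\ge2$, because $\#\mathcal K(w)\to\infty$ as $w\to0$. Theorem \ref{main} is proved.

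\begin{remark}\label{rem2}
In the setting of Corollary \ref{cor}, we may choose $t_0$ so that also $\gamma_1(t)<0$ for $-t_0\le t<0$. For such $t$ we have $f_{k,\nu}(x-\gamma(t))=0$ on the slab in Lemma \ref{test}(2), provided $c$ is small. The part $|t|\le t_0$ of $\mathcal Tf$ therefore agrees with $T'f$ on that slab, and the argument above applies to $\mathcal T$.
\end{remark}

\appendix

\section{Proof of Lemma \ref{rescale}}

Put $w(s):=\Phi^{(n+1)}(s,G(s))$. In the determinant $W_{(\zeta,\phi)}(s)$, subtract from the last row the combination of the first $n$ rows with coefficients $G(s)$. The last row becomes $(0,\dots,0,w(s))$. Hence $W_{(\zeta,\phi)}=wW_\zeta$ and $|w|\sim1$. Differentiating $\Phi^{(n)}(s,G(s))=0$ gives $G'\cdot\zeta^{(n)}=w$. As $G$ is bounded in $C^\infty$, it follows that $|G'|\sim1$.

Let $V$ be the matrix with columns $\zeta^{(i)}(s_0)$, and write $w=w(s_0)$. By Taylor's formula, the $j$th entry of $V^{-1}(\zeta(s_0+v)-\zeta(s_0))$ is $v^j/j!+v^{n+1}R_j(v)$, and
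$$\Phi(s_0+v,G(s_0))-\Phi(s_0,G(s_0))=\frac{w\,v^{n+1}}{(n+1)!}+v^{n+2}R_0(v).$$
The remainders $R_0,\dots,R_n$ have uniformly bounded derivatives of every order. Setting $v=ru$, we obtain
\begin{equation}\label{model}
\wt\zeta_j(u)=\frac{u^j}{j!}+O(r),\qquad\wt\phi(u)=\frac{w\,u^{n+1}}{(n+1)!}+O(r)\qquad\text{in }C^\infty(I).
\end{equation}
Since $\det L=r^{n(n+1)/2}W_\zeta(s_0)$, the chain rule gives
$$W_{\wt\zeta}(u)=\frac{W_\zeta(s_0+ru)}{W_\zeta(s_0)},\qquad W_{(\wt\zeta,\wt\phi)}(u)=\frac{W_{(\zeta,\phi)}(s_0+ru)}{W_\zeta(s_0)}.$$
The rescaled family is therefore admissible.

For the pair given by the main terms in \eqref{model}, the derivative of the phase is the polynomial
$$\frac{w\,s^n}{n!}-\sum_{j=1}^n\frac{\xi_js^{j-1}}{(j-1)!}.$$
It vanishes to order $n$ at $s=u$ exactly when it equals $w(s-u)^n/n!$, that is, when $\xi=G_*(u)$. The linear systems defining $\wt G$ and $G_*$ are uniformly invertible, and their coefficients differ by $O(r)$ in $C^1(I)$. Hence $\wt G=G_*+O(r)$ in $C^1(I)$. \qed

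\begin{thebibliography}{99}

\bibitem{BGHS} D. Beltran, S. Guo, J. Hickman, and A. Seeger, \emph{Sobolev improving for averages over curves in $\R^4$}, Adv. Math. \textbf{393} (2021), 108089.

\bibitem{BP} A. Benedek and R. Panzone, \emph{The spaces $L^P$, with mixed norm}, Duke Math. J. \textbf{28} (1961), 301--324.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $\ell^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.

\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem{Ch} S. Chandarana, \emph{$L^p$-bounds for hypersingular integral operators along curves}, Pacific J. Math. \textbf{175} (1996), 389--416.

\bibitem{CFWZ} J. Chen, D. Fan, M. Wang, and X. Zhu, \emph{$L^p$ bounds for oscillatory hyper-Hilbert transform along curves}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3145--3153.

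\bibitem{CFZ} J. Chen, D. Fan, and X. Zhu, \emph{Sharp $L^2$ boundedness of the oscillatory hyper-Hilbert transform along curves}, Acta Math. Sin. (Engl. Ser.) \textbf{26} (2010), 653--658.

\bibitem{Cr} M. Christ, \emph{Failure of an endpoint estimate for integrals along curves}, in: Fourier Analysis and Partial Differential Equations, CRC Press, 1995, 163--168.

\bibitem{dL} K. de Leeuw, \emph{On $L_p$ multipliers}, Ann. of Math. \textbf{81} (1965), 364--379.

\bibitem{Fe1} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. \textbf{15} (1973), 44--52.

\bibitem{Fe2} C. Fefferman, \emph{$L^p$ bounds for pseudo-differential operators}, Israel J. Math. \textbf{14} (1973), 413--417.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{GGPRY} P. T. Gressman, S. Guo, L. B. Pierce, J. Roos, and P.-L. Yung, \emph{Reversing a philosophy: from counting to square functions and decoupling}, J. Geom. Anal. \textbf{31} (2021), 7075--7095.

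\bibitem{GMW} L. Guth, D. Maldague, and H. Wang, \emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. \textbf{26} (2024), 875--917.

\bibitem{Hi} I. I. Hirschman, \emph{On multiplier transformations}, Duke Math. J. \textbf{26} (1959), 221--242.

\bibitem{KLO} H. Ko, S. Lee, and S. Oh, \emph{Sharp smoothing properties of averages over curves}, Forum Math. Pi \textbf{11} (2023), e4.

\bibitem{LL} N. Laghi and N. Lyall, \emph{Strongly singular integrals along curves}, Pacific J. Math. \textbf{233} (2007), 403--415.

\bibitem{OS} D. Oberlin and H. F. Smith, \emph{A Bessel function multiplier}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2911--2915.

\bibitem{PT} B. J. Park and N. Tomita, \emph{Sharp maximal function estimates for linear and multilinear pseudo-differential operators}, arXiv:2310.14275.

\bibitem{PRS} M. Pramanik, K. M. Rogers, and A. Seeger, \emph{A Calder\'on--Zygmund estimate with applications to generalized Radon transforms and Fourier integral operators}, Studia Math. \textbf{202} (2011), 1--15.

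\bibitem{PS} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. \textbf{129} (2007), 61--103.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{SW} E. M. Stein and S. Wainger, \emph{Problems in harmonic analysis related to curvature}, Bull. Amer. Math. Soc. \textbf{84} (1978), 1239--1295.

\bibitem{Wa} S. Wainger, \emph{Special trigonometric series in $k$-dimensions}, Mem. Amer. Math. Soc. \textbf{59} (1965).

\bibitem{Zi} M. Zielinski, \emph{Highly oscillatory singular integrals along curves}, Ph.D. thesis, University of Wisconsin--Madison, 1985.

\end{thebibliography}

\end{document}
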